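# A Short Proof of the Explicit Representer Theorem in Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The explicit representer theorem of Wang and Xu characterizes the minimum norm interpolants in a Banach space through the subdifferential of the dual norm at a linear combination of the interpolation functionals. We prove it by constructing this combination directly. The coefficients are successive infima, the first of which is the interpolation problem itself, and the construction is verified by the triangle inequality. It needs no separation or extension theorem, multiplier rule, annihilator or compactness argument. The pre-dual and smooth versions, the dual problem for the coefficients, the fixed-point equations in $\ell_1(\mathbb N)$ and the theorem for regularization each follow in a few lines.

**Key words:** Representer theorem, minimum norm interpolation, regularized learning, Banach space.

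**Mathematics Subject Classification:** 68Q32, 41A05, 46A22.

## 1. Introduction

Finitely many measurements rarely determine a function. Learning methods and methods for semi-discrete inverse problems therefore select one, either as an interpolant of least norm or as a minimizer of a loss plus a penalty on the norm. A representer theorem describes the selected function by finitely many coefficients.

In a Hilbert space the solution is a linear combination of the elements representing the measurements. Results of this kind are due to de Boor and Lynch [2], Kimeldorf and Wahba [5], and Schölkopf, Herbrich and Smola [11]. In a Banach space the linear combination belongs to the dual. Micchelli and Pontil [8] characterized a minimum norm interpolant by a combination of the functionals that peaks at it, and Zhang, Xu and Zhang [16] treated reproducing kernel Banach spaces.

Wang and Xu [13] turned such implicit statements into an explicit one, valid in every Banach space. Their main theorem says that an interpolant $\hat f$ has minimum norm exactly when
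$$
\hat f\in\|\nu\|_{\mathcal B^*}\,\partial\|\cdot\|_{\mathcal B^*}(\nu)
$$
for some linear combination $\nu$ of the interpolation functionals. It underlies the later sparse representer theorems of [14].

The difficulty is to produce $\nu$, and the existing proofs obtain it from a general theorem. Wang and Xu give two routes. One combines the Hahn–Banach characterization of best approximation with the weak$^*$ description of a double annihilator. The other uses the Lagrange multiplier rule and subdifferential calculus. For closely related statements, Schlegel uses the Beurling–Livingston theorem [9] and an adaptation of its proof [10], and Ye [15] uses the Pshenichnyi–Rockafellar theorem. Unser [12], following de Boor [1], takes the functionals in a pre-dual and combines a Hahn–Banach extension with norm attainment on their span.

The shortest arguments known to us come from the textbook duality for minimum norm problems (see [7, Chapter 5]). One may define a functional on the span of $\hat f$ and the common kernel, compute its norm, extend it, and show that the extension is a combination of the given functionals. Alternatively, one may construct the quotient norm on the data space and pull back a supporting functional. Each consists of a reduction followed by a cited theorem that contains the difficulty.

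The purpose of this paper is to remove both the reduction and the citation. We normalize the data to $(1,0,\dots,0)$ and subtract from the norm, one functional at a time, the largest admissible multiple of that functional. The sum of these multiples lies in the required span by construction, and its first coefficient is the minimum norm by definition. The complete proof of the main theorem consists of observation (2.4), Lemma 3.1 and the short calculation under Theorem 3.3.

The ingredients are classical. The inequality in our induction step is Helly's [3], familiar from the one-dimensional step of the Hahn–Banach theorem. The statement of Lemma 3.1 is a form of the duality for finite moment problems that goes back to [4]. What we contribute is the arrangement: applied directly to the normalized constraints, Helly's inequality already yields the representer, together with a formula for its coefficients.

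This paper has seven sections. Section 2 fixes the setting, and Section 3 proves the main theorem. Sections 4, 5 and 6 derive its consequences for the coefficients and the infimum, for $\ell_1(\mathbb N)$, and for regularization. Section 7 concludes. Theorem numbers of [13] refer to its arXiv version of June 2020. No result of [13] is used.

## 2. Minimum Norm Interpolation in a Banach Space

In this section we state the problem and recall the notions that appear in the theorem.

Let $\mathcal B$ be a real Banach space with dual $\mathcal B^*$. We omit the subscript of a norm when the space is clear. Let $\mathbb N_m:=\{1,\dots,m\}$, let $\nu_j\in\mathcal B^*$ for $j\in\mathbb N_m$, and denote the span of these functionals by $\mathcal V$. Set
$$
\mathcal L(f):=[\nu_j(f):j\in\mathbb N_m],\qquad
\mathcal L^*(\mathbf c):=\sum_{j\in\mathbb N_m}c_j\nu_j,\qquad
\mathcal M_{\mathbf y}:=\{f\in\mathcal B:\mathcal L(f)=\mathbf y\}.
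$$
The minimum norm interpolation problem with data $\mathbf y\in\mathbb R^m$ is
$$
d:=\inf\{\|f\|:f\in\mathcal M_{\mathbf y}\}.\tag{2.1}
$$
Every element of $\mathcal V$ is constant on $\mathcal M_{\mathbf y}$, since $\mathcal L^*(\mathbf c)$ takes the value $\mathbf c\cdot\mathbf y$ there.

Whenever we consider (2.1), we assume only that $\mathcal M_{\mathbf y}\neq\emptyset$. This is weaker than the linear independence assumed in [13]. Indeed, linearly independent functionals take any prescribed values, because a nonzero vector orthogonal to the range of $\mathcal L$ would be a linear relation among them.

The subdifferential of the dual norm is a subset of $\mathcal B^{**}$. To state the theorem one therefore regards $\mathcal B$, as in [13], as a subspace of $\mathcal B^{**}$ through the canonical isometry [6]. That is, for a normed space $E$ and $x\in E$,
$$
\|x\|=\sup\{\xi(x):\xi\in E^*,\ \|\xi\|\le1\}.\tag{2.2}
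$$
This standard consequence of the Hahn–Banach theorem is the only result we quote. It plays no part in the construction of the coefficients, and Remark 3.4 shows that the statement of the theorem makes it unavoidable.

The subdifferential $\partial\|\cdot\|_E(x)$ consists of those $\xi\in E^*$ for which
$$
\xi(z-x)\le\|z\|-\|x\|\quad\text{for all }z\in E.\tag{2.3}
$$
The choices $z=0$ and $z=2x$ force $\xi(x)=\|x\|$. Given this equality, (2.3) reads $\xi(z)\le\|z\|$. Hence we have the familiar equivalence
$$
\xi\in\partial\|\cdot\|_E(x)\iff\|\xi\|\le1\ \text{ and }\ \xi(x)=\|x\|.\tag{2.4}
$$

## 3. Representer Theorems for Minimum Norm Interpolation

We first construct the linear combination, and then read off the implicit and explicit theorems.

### 3.1 Implicit Representer Theorem

The following lemma does all the work. It does not require the infimum in (2.1) to be attained.

**Lemma 3.1.** *There exists $\mu\in\mathcal V$ such that $\|\mu\|\le1$ and $\mu=d$ on $\mathcal M_{\mathbf y}$.*

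*Proof.* If $\mathbf y=0$, then $d=0$ and we take $\mu:=0$. Otherwise, scale one equation of the consistent system $\mathcal L(f)=\mathbf y$ to have right-hand side $1$, subtract multiples of it from the others, and discard redundant equations. This gives an equivalent system
$$
\mu_1(f)=1,\qquad\mu_2(f)=\dots=\mu_n(f)=0,
$$
with $\mu_1,\dots,\mu_n\in\mathcal V$ linearly independent. For $0\le k\le n$ let
$$
X_k:=\{f\in\mathcal B:\mu_j(f)=0\text{ for all }j>k\}.
$$
Starting from $p_0:=\|\cdot\|$, define for $k\in\mathbb N_n$
$$
a_k:=\inf\{p_{k-1}(f):f\in X_k,\ \mu_k(f)=1\},\qquad p_k:=p_{k-1}-a_k\mu_k.\tag{3.1}
$$
The first infimum is (2.1), so $a_1=d$.

We show by induction that $a_k$ is finite and $p_k\ge0$ on $X_k$. Clearly $p_0\ge0$. Suppose that $p_{k-1}\ge0$ on $X_{k-1}$. Being the norm minus a linear functional, $p_{k-1}$ is subadditive and positively homogeneous. Take any $f,g\in X_k$ with $\mu_k(f)=1$ and $\mu_k(g)=-1$; such elements exist by linear independence. Then $f+g\in X_{k-1}$, so
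$$
p_{k-1}(f)+p_{k-1}(g)\ge p_{k-1}(f+g)\ge0.
$$
Since this holds for all such pairs,
$$
-p_{k-1}(g)\le a_k\le p_{k-1}(f).
$$
Thus $a_k$ is finite, $p_k(g)\ge0$ and $p_k(f)\ge0$. Every element of $X_k$ is a positive multiple of such an $f$ or $g$, or lies in $X_{k-1}$, where $p_k=p_{k-1}$. This completes the induction.

Set $\mu:=\sum_{k\in\mathbb N_n}a_k\mu_k$. Since $p_n=\|\cdot\|-\mu$ is nonnegative on $X_n=\mathcal B$, we have $\|\mu\|\le1$. On $\mathcal M_{\mathbf y}$ we have $\mu=a_1=d$. ∎

The implicit theorem [13, Theorem 3.8] is immediate. We shall need it only in Section 5.

**Theorem 3.2.** *An element $\hat f\in\mathcal B$ solves (2.1) if and only if $\hat f\in\mathcal M_{\mathbf y}$ and some $\mu\in\mathcal V$ belongs to $\partial\|\cdot\|_{\mathcal B}(\hat f)$.*

*Proof.* If $\hat f$ is a solution, the functional of Lemma 3.1 satisfies $\|\mu\|\le1$ and $\mu(\hat f)=d=\|\hat f\|$, and (2.4) applies. Conversely, (2.3) gives $0=\mu(f-\hat f)\le\|f\|-\|\hat f\|$ for all $f\in\mathcal M_{\mathbf y}$. ∎

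### 3.2 Explicit Representer Theorem

We now prove the main theorem [13, Theorem 3.12], together with the formula for the infimum [13, Theorem 5.1].

**Theorem 3.3.** *Let $\mathcal B$ be a real Banach space, let $\nu_j\in\mathcal B^*$ for $j\in\mathbb N_m$, and let $\mathbf y\in\mathbb R^m$ satisfy $\mathcal M_{\mathbf y}\ne\emptyset$. An element $\hat f\in\mathcal B$ solves (2.1) if and only if $\hat f\in\mathcal M_{\mathbf y}$ and, for some $\mathbf c\in\mathbb R^m$,*
$$
\hat f\in\gamma\,\partial\|\cdot\|_{\mathcal B^*}\Big(\sum_{j\in\mathbb N_m}c_j\nu_j\Big),\qquad
\gamma:=\Big\|\sum_{j\in\mathbb N_m}c_j\nu_j\Big\|_{\mathcal B^*}.\tag{3.2}
$$
*In that case $\gamma=d$. Moreover, a single vector $\mathbf c$ serves for all solutions.*

*Proof.* Write $\nu:=\mathcal L^*(\mathbf c)$. By (2.2), and by (2.4) with $E=\mathcal B^*$, the inclusion (3.2) means that
$$
\|\hat f\|\le\gamma\quad\text{and}\quad\nu(\hat f)=\gamma^2.\tag{3.3}
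$$
This includes the case $\gamma=0$, in which both statements say that $\hat f=0$.

Let $\hat f$ be a solution. Take $\nu:=d\mu$ with $\mu$ from Lemma 3.1, a choice that does not depend on $\hat f$. From $d=\mu(\hat f)\le d\|\mu\|\le d$ we get $\gamma=d$. Hence $\|\hat f\|=\gamma$ and $\nu(\hat f)=\gamma^2$, so (3.3) holds.

Conversely, let $\hat f\in\mathcal M_{\mathbf y}$ satisfy (3.3). For every $f\in\mathcal M_{\mathbf y}$,
$$
\gamma^2=\nu(\hat f)=\nu(f)\le\gamma\|f\|.
$$
Therefore $\|\hat f\|\le\gamma\le\|f\|$, the second inequality being trivial if $\gamma=0$. So $\hat f$ is a solution and $\gamma=d$. ∎

**Remark 3.4.** The proof has two inputs, Lemma 3.1 and the identification (2.2). The theorem itself shows why both are there.

First, take $\mathcal B=\mathbb R^m$ with any norm, and let the $\nu_j$ be the coordinate functionals. The theorem then asserts that every vector has a norming functional. Any proof must establish this finite dimensional Hahn–Banach statement or cite something that implies it. Lemma 3.1 settles the general case with the same induction that is customarily used for this special one.

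Second, the nontrivial inequality "$\le$" in (2.2) is used only in the converse direction, to pass from (3.2) to $\|\hat f\|\le\gamma$. That direction in turn implies the inequality. To see this, let $E$ be a Banach space and let $x\in E$ satisfy $\xi(x)\le\|\xi\|$ for all $\xi\in E^*$. Take $\mathcal B:=\mathbb R\times E$ with the maximum norm, $m:=1$, $\nu_1(t,z):=t$ and $y_1:=1$, so that $d=1$. The dual norm is $\|(s,\xi)\|=|s|+\|\xi\|$. By (2.4), evaluation at $(1,x)$ belongs to $\partial\|\cdot\|_{\mathcal B^*}(\nu_1)$. The theorem makes $(1,x)$ a solution, whence $\|x\|\le1$.

### 3.3 Special Cases

The next corollary covers [13, Theorems 3.13–3.15]. A normed space $E$ is smooth if its norm has a Gâteaux derivative $\mathcal G_E(x)\in E^*$ at each $x\ne0$. We put $\mathcal G_E(0):=0$.

**Corollary 3.5.** *Let $E$ be either $\mathcal B^*$ or a pre-dual of $\mathcal B$ containing all the $\nu_j$. Then $\hat f\in\mathcal M_{\mathbf y}$ solves (2.1) if and only if*
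$$
\hat f\in\|\nu\|_E\,\partial\|\cdot\|_E(\nu)\quad\text{for some }\nu\in\mathcal V.\tag{3.4}
$$
*If $E$ is smooth, this inclusion is the equation $\hat f=\|\nu\|_E\,\mathcal G_E(\nu)$.*

*Proof.* If $E^*=\mathcal B$, then $\|\nu\|_E=\|\nu\|_{\mathcal B^*}$ by (2.2). So for either choice of $E$, (2.4) turns (3.4) into (3.3), and Theorem 3.3 applies.

Let $E$ be smooth and $\nu\ne0$. By convexity, $\mathcal G_E(\nu)$ is a subgradient of the norm at $\nu$. Any subgradient $\xi$ satisfies $t\xi(h)\le\|\nu+th\|-\|\nu\|$ for all $h\in E$ and $t\in\mathbb R$. Dividing by $t$ and letting $t\to0$ from both sides gives $\xi=\mathcal G_E(\nu)$. For $\nu=0$, the inclusion and the equation both say that $\hat f=0$. ∎

In a Hilbert space identified with its dual, $\|\nu\|\,\mathcal G_E(\nu)=\nu$, and we recover the classical formula $\hat f=\sum_{j\in\mathbb N_m}c_j\nu_j$.

## 4. Coefficients and Infimum of Minimum Norm Interpolation

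The infima in (3.1) are taken over infinite dimensional sets in general. The coefficients can also be found from a problem in $\mathbb R^m$, namely
$$
\inf\{\|\mathcal L^*(\mathbf c)\|:\mathbf c\cdot\mathbf y=1\}.\tag{4.1}
$$
For a pre-dual $E$, the following result is [13, Theorems 4.6 and 5.3].

**Theorem 4.1.** *Let $\mathbf y\neq0$ and let $E$ be as in Corollary 3.5. Then $d>0$, and the infimum (4.1) is attained and equals $1/d$. For each minimizer $\hat{\mathbf c}$, the solution set of (2.1) is*
$$
\mathcal M_{\mathbf y}\cap d\,\partial\|\cdot\|_E(\mathcal L^*(\hat{\mathbf c})).
$$

*Proof.* If $\mathbf c\cdot\mathbf y=1$, then $\mathcal L^*(\mathbf c)$ equals $1$ on $\mathcal M_{\mathbf y}$, so $1\le d\,\|\mathcal L^*(\mathbf c)\|$. Thus $d>0$ and (4.1) is at least $1/d$. Write the functional of Lemma 3.1 as $\mu=\mathcal L^*(\mathbf b)$. Then $\mathbf b\cdot\mathbf y=d$, and $\mathbf b/d$ attains this bound.

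By (2.4), $f\in d\,\partial\|\cdot\|_E(\mathcal L^*(\hat{\mathbf c}))$ means that $\|f\|\le d$ and $\mathcal L^*(\hat{\mathbf c})(f)=1$. On $\mathcal M_{\mathbf y}$ the second condition always holds, and the first says that $f$ is a solution. ∎

## 5. Fixed-Point Equations in $\ell_1(\mathbb N)$

In this section $\mathcal B=\ell_1(\mathbb N)$ and each $\nu_j$ is a sequence tending to zero. For such a sequence $\mathbf u$, let $\mathcal S(\mathbf u)$ keep the entries of modulus $\|\mathbf u\|_\infty$ and replace the others by zero. Then $\mathcal S(\mathbf u)$ has finite support. Let $\sigma(t):=\max\{|t|-1,0\}\operatorname{sign}(t)$ act entrywise on sequences.

The next theorem gives the characterization and the support property of [13, Theorems 6.10 and 6.13]. The two proximity operators used there are written in their closed forms, $\mathbf a\mapsto\mathbf a-\mathbf y$ and $\sigma$.

**Theorem 5.1.** *A sequence $\hat{\mathbf x}\in\ell_1(\mathbb N)$ solves (2.1) if and only if, for some $\mathbf c\in\mathbb R^m$,*
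$$
\mathbf c=\mathbf c+\mathcal L(\hat{\mathbf x})-\mathbf y,\qquad
\hat{\mathbf x}=\sigma\big(\hat{\mathbf x}-\mathcal S(\mathcal L^*(\mathbf c))\big).
$$
*The support of $\hat{\mathbf x}$ is then contained in the finite support of $\mathcal S(\mathcal L^*(\mathbf c))$.*

*Proof.* The first equation says that $\hat{\mathbf x}\in\mathcal M_{\mathbf y}$. For real $t$ and $v$, the equation $t=\sigma(t+v)$ means $v=\operatorname{sign}(t)$ if $t\ne0$, and $|v|\le1$ if $t=0$. With $\mathbf u:=-\mathcal L^*(\mathbf c)$, the second equation therefore says that $\mathbf v=\mathcal S(\mathbf u)$ satisfies
$$
\|\mathbf v\|_\infty\le1,\qquad v_i=\operatorname{sign}(\hat x_i)\ \text{ whenever }\hat x_i\ne0.\tag{5.1}
$$
This gives the assertion on supports.

The sequences $\mathbf u$ and $\mathcal S(\mathbf u)$ have the same norm. When that norm is at most $1$, they also have the same entries of modulus $1$. Hence (5.1) holds for $\mathcal S(\mathbf u)$ exactly when it holds for $\mathbf u$. For $\mathbf u$ it says that $\|\mathbf u\|_\infty\le1$ and $\sum_iu_i\hat x_i=\|\hat{\mathbf x}\|_1$. The result follows from (2.4) and Theorem 3.2. ∎

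## 6. Representer Theorems for Regularization Problems

Finally, we consider a loss $\mathcal Q:\mathbb R^m\to\mathbb R_+$, a regularizer $\varphi:\mathbb R_+\to\mathbb R_+$, a parameter $\lambda>0$, and the problem
$$
\inf\{\mathcal Q(\mathcal L(f))+\lambda\varphi(\|f\|):f\in\mathcal B\}.\tag{6.1}
$$
The usual passage to interpolation [8, 13] gives [13, Theorems 8.3–8.6]. The solvability hypothesis in (1) below is a standing assumption there.

**Theorem 6.1.** *Let $\hat f$ solve (6.1), and let $E$ be as in Corollary 3.5.*

*(1) If $\varphi$ is nondecreasing and (2.1) with data $\mathcal L(\hat f)$ has a solution, then some solution of (6.1) has the form (3.4).*

*(2) If $\varphi$ is strictly increasing, then $\hat f$ itself has the form (3.4).*

*Proof.* Set $\mathbf y:=\mathcal L(\hat f)$. The loss term is constant on $\mathcal M_{\mathbf y}$. In case (1), a solution $f_0$ of (2.1) satisfies $\varphi(\|f_0\|)\le\varphi(\|\hat f\|)$, so it also solves (6.1). In case (2), an element of $\mathcal M_{\mathbf y}$ with smaller norm than $\hat f$ would give a smaller value in (6.1), so $\hat f$ solves (2.1). Apply Corollary 3.5 to $f_0$ and to $\hat f$, respectively. ∎

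## 7. Conclusions

We summarize what the argument provides.

- The explicit representer theorem follows at full strength from the recursion (3.1), whose verification uses only the triangle inequality.
- The representer is given by a formula in terms of the norm and the data, without reference to a solution.
- Completeness of the space is never used, and linear independence of the functionals is replaced by consistency of the data.
- The same lemma gives the dual problem for the coefficients, the fixed-point equations in $\ell_1(\mathbb N)$ and the representer theorems for regularization.
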